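\documentclass[aps,prd,preprint,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{An Index-Loop Rule for $D$-Dimensional Physical-State Sums in Gauge Theory and Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula that performs all physical-state sums of a
$D$-dimensional cut at once, with no reference vector and no new kinematic
denominator. Each amplitude is reduced once to a basis of scalar products and
the legs are contracted with the metric. Closed index loops then take values
that are read off from the bases. The formula holds for any cut topology and
for massless tensor fields of any rank and symmetry. We also construct bases in
which no loop needs a correction. They exist for every cut in pure gauge theory,
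including squared matrix elements, and, after one trace subtraction per
amplitude, for every cut with an external leg at any integer spin. For Einstein
gravity it suffices to omit the trace term of the de Donder projector on a
spanning forest. A determinant argument shows that for general graviton
amplitudes a change of basis alone is not enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many modern perturbative calculations build loop integrands out of on-shell
tree amplitudes~\cite{Unitarity}. When dimensional regularization is used, the
trees are needed in $D$ dimensions~\cite{BernMorgan}. This is the setting of
recent work on multiloop Yang--Mills integrands~\cite{ZhuHeHan} and on the
gravitational two-body problem~\cite{3PM,Akpinar}.

Joining the trees requires a sum over the physical states of each cut gluon or
graviton. The projector that performs this sum depends on a light-cone reference
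vector, which cancels only in the complete expression. Covariant sums avoid this
vector, but in general they must be supplemented by ghost
amplitudes~\cite{Feynman,tHooft,Kachelriess}.

Kosmopoulos~\cite{Kosmopoulos} gave two general ways around this problem for
gluons and gravitons, building on four-point observations~\cite{diVecchia,3PM}.
The first sews one leg at a time, and the growing expression is reduced to a
basis of scalar products before every sewing. The second uses momentum
conservation to make the amplitudes obey a generalized Ward identity (GWI),
which holds without conditions on the other polarization vectors. It joins two
objects at a time, with a new reduction between steps. If all $n$ legs of an
amplitude are sewn in one step, it removes the reference vector from only $n-1$
of them.

Later results concern particular amplitudes. Carr\^olo and
Figueiredo~\cite{Carrolo} encoded the corrections to metric gluing of three-gluon
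amplitudes, at any loop order, in the exponents of closed curves on a surface.
Their work is the closest precedent for the form of our rule. Ref.~\cite{Sung}
evaluates one-loop gluon chains as traces over the physical quotient space.
Ref.~\cite{LiuLiuZhang} proves an identity of GWI type for multiple soft-gluon
currents, so that their squares can be computed with the metric.

In this paper we treat arbitrary gauge-invariant amplitudes, cuts and bases.
Our main result, Claim~1, states that the entire effect of the reference vectors
is to change the value of each closed index loop $\ell$ according to
\begin{equation}
D\;\longrightarrow\;D-w(\ell)-w(\bar\ell).
\label{intro}
\end{equation}
Here $w$ is a product of basis coefficients along the loop, and $\bar\ell$ is the
reversed loop. In the usual bases $w$ is $0$ or $\pm1$. All legs are sewn
together and nothing is reduced after sewing has begun. The rule contains the
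replacement rules and the GWI of Ref.~\cite{Kosmopoulos} as special cases. It
also covers the bosonic higher-spin fields that were left open there, as well as
cuts with quarks.

The rule turns the search for good bases into a problem about graphs. We solve
this problem for all cuts with an external leg (Claims~2 and~3) and for all
gluon cuts (Claim~4). In particular, the restriction to $n-1$ legs disappears
for gluons. For general graviton amplitudes we prove that no change of basis can
remove it (Claim~5), although Eq.~(\ref{intro}) still does.

Sect.~\ref{sec:def} fixes our notation and assumptions. Sect.~\ref{sec:rule}
derives the index-loop rule. Sect.~\ref{sec:plain} studies when the corrections
vanish, and Sect.~\ref{sec:conc} concludes.

\section{Background and definitions\label{sec:def}}

A \textit{cut} is a product of amplitudes $\A_v$ in which some pairs of legs are
joined into edges and summed over physical states. A \textit{gauge edge} carries
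a massless particle in a tensor representation of $O(D-2)$ of rank $s\geq1$. A
leg that does not lie on a gauge edge, such as an external leg or a scalar, is
\textit{free}. All momenta are outgoing from their amplitude.

We give each end of a gauge edge $s$ \textit{slots}. Slot $\alpha$ has its own
polarization vector $\eps_\alpha$ and the null momentum $p_\alpha$ of its leg.
Amplitudes are linear in each $\eps_\alpha$. A graviton amplitude, for instance,
is written as a symmetric bilinear form in two vectors per leg.

For each amplitude, let $W$ be the vector space formally spanned by its momenta,
subject to momentum conservation, and by the polarization vectors of its
external legs. Scalar products within $W$ are treated as coefficients. The
amplitude is a polynomial in the products $\eps_\alpha\cdot\eps_\beta$ and
$\eps_\alpha\cdot k$, with $k\in W$. We define
\begin{equation}
t_\alpha=\eps_\alpha\cdot p_\alpha,\qquad
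\delta_\alpha\A=\A\big|_{\eps_\alpha\to p_\alpha},\qquad
\partial_{\alpha\beta}=\frac{\partial}{\partial(\eps_\alpha\cdot\eps_\beta)} .
\end{equation}
We call $\A$ \textit{gauge invariant} if, for every slot $\alpha$,
\begin{equation}
\delta_\alpha\A=\sum_{\beta\neq\alpha}t_\beta\,B_{\alpha\beta}
\label{WI}
\end{equation}
for some polynomials $B_{\alpha\beta}$. This is the ordinary Ward identity, with
the assumption that it holds without the Gram-determinant relations of a
particular dimension.

A product $\eps_\alpha\cdot\eps_\beta$ of two slots on the same leg is a
\textit{self-trace}. Tracelessness allows us to write any amplitude without
self-traces. Since $\delta_\alpha$ does not create any, tracelessness is then
not needed in the Ward identity, which takes the form~(\ref{WI}).

The operator $\partial_{\alpha\beta}$ is the trace operator of Cheung, Shen and
Wen~\cite{CheungShenWen}. It commutes with $\delta_\gamma$ and with
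multiplication by $t_\gamma$. Hence $\partial_{\alpha\beta}\A$ is gauge invariant
in the remaining slots.

The state sum for a vector is
\begin{equation}
P^{\mu\nu}=\eta^{\mu\nu}-\frac{p^\mu q^\nu+q^\mu p^\nu}{p\cdot q},
\label{P}
\end{equation}
with $q$ a null reference vector. For any tensor representation, the state sum
$\Pi(P)$ is a linear combination of pairings of the $2s$ slots of the edge by
$P^{\mu\nu}$, with coefficients that depend only on $D$~\cite{Brauer}. For the
graviton,
\begin{equation}
\Pi^{\mu\nu,\rho\sigma}(P)=\tfrac12\left(P^{\mu\rho}P^{\nu\sigma}
+P^{\mu\sigma}P^{\nu\rho}\right)-\frac{P^{\mu\nu}P^{\rho\sigma}}{D-2}.
\end{equation}
The \textit{simplified projector} $\Pi(\eta)$ has $P$ replaced by $\eta$ and the
same coefficients. For the graviton it is the de Donder projector.

A pair of slots $\{\alpha,\beta\}$ in a pairing is a \textit{strand}. Its
momenta obey $p_\beta=\kappa\,p_\alpha$. A \textit{through strand} joins the two
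ends of the edge and has $\kappa=-1$. A \textit{U-turn} joins two slots at the
same end and has $\kappa=+1$.

Finally, we parametrize the choice of basis. For every slot choose a linear
function $\lambda_\alpha$ on $W$ with $\lambda_\alpha(p_\alpha)=1$. The
\textit{reduced amplitude} $[\A]$ is obtained by substituting
\begin{equation}
\eps_\alpha\cdot k\;\to\;\eps_\alpha\cdot k-\lambda_\alpha(k)\,t_\alpha .
\label{reduce}
\end{equation}
This sends every $t_\alpha$ to zero and does not change the amplitude on
physical states. The familiar choice is to drop $\eps_i\cdot p_i$ on each leg $i$
and to eliminate one further product $\eps_i\cdot p_{f(i)}$ by momentum
conservation. It corresponds to
\begin{equation}
\lambda_i(p_j)=\delta_{ij}-\delta_{f(i)j},\qquad f(i)\neq i,
\label{fbasis}
\end{equation}
for all slots of leg $i$, with $\lambda_i=0$ on external polarization vectors.

\section{The index-loop rule\label{sec:rule}}

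We begin with an example that displays the rule. We then prove it, extend it to
fermions, and apply it to Compton amplitudes.

\subsection{Demonstration in a simple example}

Two photons couple to a scalar through the gauge-invariant combination
\begin{equation}
E_{12}=\eps_1\cdot\eps_2-\frac{\eps_1\cdot p_2\;\eps_2\cdot p_1}{p_1\cdot p_2}.
\label{E}
\end{equation}
Sewing both photons of two such amplitudes gives $D-2$. With $x=\lambda_1(p_2)$
and $y=\lambda_2(p_1)$, the reduced amplitude is
\begin{equation}
[E_{12}]=\eps_1\cdot\eps_2
-\frac{\eps_1\cdot(p_2-xp_1)\;\eps_2\cdot(p_1-yp_2)}{p_1\cdot p_2}.
\end{equation}
Let the second amplitude have parameters $x'$ and $y'$. Contracting both legs
with the metric gives
\begin{equation}
D-(1+xy)-(1+x'y')+(x+x')(y+y')=D-2+xy'+x'y .
\end{equation}
The term $D$ comes from the closed loop formed by the two factors
$\eps_1\cdot\eps_2$. We obtain the physical answer in every basis if this loop
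is given the value $D-xy'-x'y$. Each of the two corrections belongs to one
direction of travel around the loop.

\subsection{The general case}

Fix a pairing on each edge and a monomial in each amplitude. The strands and the
factors $\eps_\alpha\cdot\eps_\beta$ link the slots into open chains, which end on
vectors in the spaces $W$, and into closed \textit{index loops}. An oriented loop
makes a \textit{passage} $\beta\to\alpha$ when it enters an amplitude at slot
$\beta$ and leaves at slot $\alpha$. Its weight is
\begin{equation}
w(\ell)=\prod_{\text{passages }\beta\to\alpha}\lambda_\beta(p_\alpha)
\prod_{\text{strands}}\kappa .
\label{weight}
\end{equation}
We write $\partial_\ell$ for the product of $\partial_{\alpha\beta}$ over the
passages of $\ell$.

\textit{Claim 1:} Consider any cut of gauge-invariant amplitudes and any choice
of the functions $\lambda_\alpha$. The physical-state sum equals the contraction
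of $Z=\prod_v[\A_v]$ with simplified projectors on all gauge edges, provided
each index loop is assigned the value $D-w(\ell)-w(\bar\ell)$ in place of $D$.
The same holds for each pairing separately.

For a fixed pairing, expanding the product of loop values gives the equivalent form
\begin{equation}
\sum_{\text{states}}\prod_v\A_v=
\sum_{L}\Big(\prod_{\ell\in L}\big(-w(\ell)-w(\bar\ell)\big)\Big)
\Big\langle\prod_{\ell\in L}\partial_\ell\,Z\Big\rangle_\eta .
\label{ghostform}
\end{equation}
Here $L$ runs over sets of disjoint unoriented loops, including the empty set,
and $\langle\cdot\rangle_\eta$ contracts the remaining strands with the metric.
The terms with nonempty $L$ play the role of ghosts, and they are determined by
derivatives of the on-shell amplitudes.

The proof rests on an exact formula for the failure of the GWI.

\textit{Lemma:} If $\A$ is gauge invariant, then
\begin{equation}
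\delta_\alpha[\A]=\sum_{\beta\neq\alpha}\lambda_\beta(p_\alpha)\,t_\beta\,
[\partial_{\alpha\beta}\A].
\label{descent}
\end{equation}

\textit{Proof of lemma:} Compare $\delta_\alpha[X]$ with $[\delta_\alpha X]$ for
a monomial $X$. If $\eps_\alpha$ occurs as $\eps_\alpha\cdot k$, this factor
becomes $p_\alpha\cdot k$ in both, because $p_\alpha^2=0$. If it occurs as
$\eps_\alpha\cdot\eps_\beta$, it becomes $\eps_\beta\cdot p_\alpha$ in the first
and $\eps_\beta\cdot p_\alpha-\lambda_\beta(p_\alpha)t_\beta$ in the second. All
other factors are reduced in the same way. Thus
$\delta_\alpha[\A]-[\delta_\alpha\A]$ equals the right-hand side of
Eq.~(\ref{descent}). By Eq.~(\ref{WI}), $[\delta_\alpha\A]=0$.

\textit{Proof of claim:} By linearity we may fix the pairings. For a set $S$ of
strands, define a linear map $F_S$ on monomials as follows. Contract the strands
in $S$ with $\eta$ and all others with $P$. For every index loop whose strands
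all lie in $S$, replace the factor $D$ by $D-w(\ell)-w(\bar\ell)$. We use the
same symbol when the slots of some strands have been removed.

When $S$ is empty, $F_S(Z)$ is the state sum. When $S$ contains all strands, it
is the expression in the claim. It therefore suffices to show that $F_S(Z)$ is
unchanged when one strand $e=\{\alpha,\beta\}$ is added to $S$. From Eq.~(\ref{P}),
\begin{equation}
F_{S\cup\{e\}}(Z)-F_S(Z)=T_\alpha+T_\beta
-\sum_\ell\big(w(\ell)+w(\bar\ell)\big)F_S(\partial_\ell Z).
\label{step}
\end{equation}
The sum is over unoriented loops that contain $e$ and have all other strands in
$S$. The reference-vector terms are
\begin{equation}
T_\alpha=F_S\Big(\delta_\alpha Z\big|_{\eps_\beta\to q/(q\cdot p_\alpha)}\Big)
\label{T}
\end{equation}
and the same expression with $\alpha$ and $\beta$ exchanged.

By the lemma, $\delta_\alpha Z$ is a sum of terms
$\lambda_\gamma(p_\alpha)\,t_\gamma\,\partial_{\alpha\gamma}Z$, where $\gamma$
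runs over the other slots of the amplitude that contains $\alpha$. There are
three cases.
\begin{itemize}
\item[1.] If $\gamma=\beta$, then $t_\gamma$ becomes
$q\cdot p_\beta/q\cdot p_\alpha$, which is the sign $\kappa$ of $e$.
\item[2.] If $\gamma$ lies on a strand outside $S\cup\{e\}$, then $p_\gamma$ is
contracted with $P$ and the term vanishes.
\item[3.] If $\gamma$ lies on a strand $\{\gamma,\alpha'\}$ in $S$, the metric
inserts $p_\gamma=\kappa\,p_{\alpha'}$ into slot $\alpha'$. We obtain
$\kappa\,\lambda_\gamma(p_\alpha)$ times Eq.~(\ref{T}), with $\delta_\alpha Z$
replaced by $\delta_{\alpha'}\partial_{\alpha\gamma}Z$. The removed strand belongs
to an open chain, so no index loop is affected.
\end{itemize}
In the third case, $\partial_{\alpha\gamma}Z$ is again a product of reduced
gauge-invariant amplitudes, so we can apply the lemma again. Each repetition
removes a strand, and the process terminates. The surviving terms are those that
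reach $\beta$ through strands in $S$. They correspond exactly to the loops in
Eq.~(\ref{step}), oriented so as to cross $e$ from $\alpha$ to $\beta$. The
factors collected along the way are those of Eq.~(\ref{weight}). Hence
$T_\alpha=\sum_\ell w(\ell)F_S(\partial_\ell Z)$ with this orientation, and
$T_\beta$ gives the opposite orientation. The right-hand side of
Eq.~(\ref{step}) vanishes, which proves the claim.

\subsection{Fermions}

Claim~1 extends to amplitudes with spin-1/2 fermions if every $\lambda_\alpha$
vanishes on the fermion momenta of its amplitude. To see this, expand each
fermion line in antisymmetrized products of Dirac matrices. These may be
contracted with polarization vectors, with vectors in $W$, or with matrices on
other lines. The reduction~(\ref{reduce}) and the operators
$\partial_{\alpha\beta}$ act only on the explicit scalar products.

Eq.~(\ref{WI}) now holds modulo the Dirac equations. In this basis, the Dirac
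equation for leg $a$ generates only scalar products that contain $p_a$. Since
$\lambda_\alpha(p_a)=0$, the reduction maps Dirac relations to Dirac relations.
So do $\delta_\alpha$ and $\partial_{\alpha\beta}$. The lemma therefore holds
modulo these relations. They hold separately for each monomial in the
$\eps_\alpha\cdot\eps_\beta$, so $F_S$ annihilates them, and the proof of Claim~1
is unchanged. Only loops made of explicit factors $\eps_\alpha\cdot\eps_\beta$ are
reweighted. Dirac traces are taken afterwards in the usual way.

The condition on $\lambda_\alpha$ can be met whenever an amplitude has at least
two bosonic legs, by choosing $f(i)$ bosonic in Eq.~(\ref{fbasis}). If the only
boson is a gluon, Eq.~(\ref{WI}) reads $\delta_\alpha\A=0$ and no loop can visit
the amplitude, so it needs no reduction. This covers all cuts in QED and QCD.

\subsection{Summary}

To evaluate a cut, we reduce each amplitude separately, contract with simplified
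projectors, and weight the loops by Eq.~(\ref{intro}). For amplitudes without
self-traces in the basis~(\ref{fbasis}), an oriented loop has nonzero weight only
if it always leaves by leg $f(i)$ after entering by leg $i$. Its weight is then
$(-1)^u$, where $u$ is the number of U-turns. Four special cases are worth
recording.
\begin{itemize}
\item \textit{One edge.} The proof allows $W$ to have further linear relations.
Take a single edge with both ends on one gauge-invariant expression, and impose
in $W$ that their momenta are opposite. Every passage and strand then contributes
the relative sign of its two momenta, so every loop has the value $D-2$. For
example, the graviton structure
$(\eps_+\cdot a)(\eps_-\cdot b)(\eps_+\cdot\eps_-)$, with $\eps_\pm$ at the two
ends, gives
\begin{equation}
a\cdot b\left(\frac{D-2}{2}+\frac12-\frac1{D-2}\right)
=a\cdot b\,\frac{D(D-3)}{2(D-2)} .
\end{equation}
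This is the first method of Ref.~\cite{Kosmopoulos}, now for any tensor
representation.

\item \textit{A free leg.} If $f(i)$ is a free leg for all $i$ and there are no
self-traces, the right-hand side of Eq.~(\ref{descent}) vanishes. This is the GWI
of Ref.~\cite{Kosmopoulos}.

\item \textit{Color-ordered gluons.} Let $f(i)$ be the next leg in the color
ordering. A loop that runs around a face of the ribbon graph has the value $D-1$,
and every other loop has the value $D$. This extends the closed-curve description
of Ref.~\cite{Carrolo} to amplitudes of any multiplicity and with any
gauge-invariant interactions.

\item \textit{Squared matrix elements.} Let two amplitudes without self-traces be
sewn along all their legs. On both, take $f(1)=2$ and $f(j)=1$ for $j\neq1$. A
loop of nonzero weight is confined to edges 1 and 2. Any such loop has an even
number of strands and an even number of through strands, so
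$w(\ell)=w(\bar\ell)=1$. For any spin, loops confined to these two edges have the
value $D-2$, and all others have the value $D$.
\end{itemize}

\subsection{An example in detail}

Up to normalization, the Compton amplitude of scalar QED is
$\eps_1\cdot M\cdot\eps_2$, where
\begin{equation}
M^{\mu\nu}=\eta^{\mu\nu}+\frac{p_4^\mu p_3^\nu}{a}+\frac{p_3^\mu p_4^\nu}{b},
\qquad a=p_1\cdot p_4,\quad b=p_1\cdot p_3 .
\end{equation}
The scalars have mass $m$, and $p_3\cdot p_4=-a-b-m^2$. This form has $f(1)=2$
and $f(2)=1$, and it violates the GWI~\cite{Kosmopoulos}. We sew it to a copy of
itself without changing the basis. Every index loop then has the value $D-2$.

Let $z=1+m^2(1/a+1/b)$. On the plane spanned by $p_3$ and $p_4$, the matrix
$MM^T$ has trace $1+z^2$ and determinant $z^2$. It is the identity on the
orthogonal complement. In $\tr(MM^T)^k$, the only index loop comes from the term
in which every factor is the metric. The rule therefore lowers the trace by two,
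\begin{equation}
\tr(MM^T)^k\;\to\;\tau_k=D-3+z^{2k}.
\end{equation}
The photon state sum is $\tau_1$. The gravitational Compton amplitude is
proportional to $(\eps_1\cdot M\cdot\eps_2)^2$, and two de Donder projectors give
\begin{equation}
\tfrac12\left(\tau_1^2+\tau_2\right)-\frac{2\tau_2}{D-2}+\frac{\tau_1^2}{(D-2)^2}.
\end{equation}
At $D=4$ these results are $1+z^2$ and $(1+6z^2+z^4)/4$. They equal
$2(h_+^{2s}+h_-^{2s})$ for $s=1$ and $s=2$, where $h_\pm=(1\pm z)/2$ are the two
independent photon helicity amplitudes up to phases.

\section{Sewing without corrections\label{sec:plain}}

We now look for bases in which every loop has zero weight. The cut is then an
ordinary tensor contraction, which can be carried out in any order. In this
section all particles are bosons, every amplitude has at least three legs, and
the only linear relation in $W$ is momentum conservation.

\subsection{Demonstration in a simple example}

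Consider the sum over all polarizations of a product $\A_L\A_R$ of two $n$-gluon
amplitudes. In both amplitudes, eliminate
\begin{equation}
\eps_1\cdot p_2,\qquad \eps_2\cdot p_3,\qquad \eps_3\cdot p_1,\qquad
\eps_j\cdot p_1\quad(j\geq4).
\label{threecycle}
\end{equation}
A loop of nonzero weight must cross the edges in the order $1,2,3,1,\dots$,
alternating between $\A_L$ and $\A_R$. After three passages it is back on edge 1,
but it is moving in the opposite direction. It would have to use that edge
twice, and a gluon edge has only one strand. No such loop exists, so all $n$
sums can be performed with $\eta^{\mu\nu}$.

The amplitudes in this basis need not obey the GWI on legs 1, 2 and 3. The
violations drop out because they cannot close into a loop.

\subsection{The general case}

We call a cut \textit{open} if every amplitude is connected by gauge edges to an
amplitude with a free leg, possibly itself. Every connected cut with an external
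leg is open.

In an open cut, number the amplitudes in order of increasing distance from those
with a free leg. Give each amplitude a \textit{root}. This is a free leg if it has
one, and otherwise a leg whose gauge edge leads to a lower-numbered amplitude.
The latter \textit{root edges} form a spanning forest. Prepare each amplitude
separately as follows.
\begin{itemize}
\item[(i)] If the root lies on a gauge edge, apply the projector of that edge to
the root leg.
\item[(ii)] Delete the self-traces on all other legs.
\item[(iii)] Reduce with Eq.~(\ref{fbasis}), taking $f(i)$ to be the root for
every other leg $i$. The value of $f$ on the root is arbitrary.
\end{itemize}

Step (i) involves no reference vector. In each pairing, a through strand renames
a slot, and a U-turn at the far end supplies a self-trace of two new slots. A
U-turn at the near end is evaluated as
\begin{equation}
\tr_{\alpha\beta}\A=\eta^{\mu\nu}\frac{\partial^2[\A]}
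{\partial\eps_\alpha^\mu\,\partial\eps_\beta^\nu}-2\,[\partial_{\alpha\beta}\A].
\label{trace}
\end{equation}
For a gluon, step (i) does nothing. For a graviton root $r$ without a self-trace,
it is the dilaton subtraction
\begin{equation}
\A\;\to\;\A-\frac{\eps_r^2}{D-2}\,\tr_r\A,
\qquad \tr_r\A=\frac12\,\eta^{\mu\nu}
\frac{\partial^2[\A]}{\partial\eps_r^\mu\,\partial\eps_r^\nu},
\label{dilaton}
\end{equation}
of the kind used in double-copy constructions of general
relativity~\cite{Johansson}.

\textit{Claim 2:} An open cut equals the ordinary contraction of the prepared
amplitudes, with one metric per index on the root edges and simplified projectors
on all other gauge edges.

\textit{Proof of claim:} We first show that step (i) is exact and preserves gauge
invariance. For two slots on one leg, $\lambda_\beta(p_\alpha)=1$. If the other
polarization vectors are transverse, the lemma gives
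$\delta_\alpha[\A]=t_\beta[\partial_{\alpha\beta}\A]$. Each reference-vector term
of $P$ thus contributes $-[\partial_{\alpha\beta}\A]$, and Eq.~(\ref{trace}) is
the contraction with $P$.

Next apply $\delta_\gamma$ to the first term of Eq.~(\ref{trace}) and use the
lemma. The term containing $t_\alpha$ is contracted into a multiple of
$\delta_\beta[\partial_{\gamma\alpha}\A]$. By the lemma, this is again a sum of
multiples of the $t$'s. The same holds for the term containing $t_\beta$, and all
other terms already contain a $t$. Hence $\tr_{\alpha\beta}\A$ is gauge invariant.
A self-trace is also gauge invariant, since $\delta_\alpha$ turns it into
$t_\beta$. For the same reason, $\delta_\gamma$ does not mix terms with and
without self-traces on a given leg, up to multiples of the $t$'s. Step (ii)
therefore preserves gauge invariance as well.

Now prepare the amplitudes in increasing order. Step (i) leaves the cut unchanged
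and leaves only through strands on the root edge. When we perform step (ii) on an
amplitude, each of its other gauge edges is either not a root edge or the root
edge of a later amplitude. It still carries its full traceless projector, so the
deleted terms contribute nothing. Step (iii) has no effect on physical states.

Finally, apply Claim~1. Given an index loop, consider the lowest-numbered
amplitude that it visits. The loop cannot use the root of this amplitude, which
is either free or leads by through strands to a lower-numbered amplitude. By step
(ii), it must pass between two different legs $i$ and $j$, neither of which is
the root. By step (iii), $\lambda_i(p_j)=\lambda_j(p_i)=0$. Both orientations have
zero weight, which proves the claim.

\textit{Claim 3:} Consider a connected cut with an external leg, built from tree
amplitudes of Einstein gravity coupled to scalars. Write the amplitudes without
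self-traces and reduce them as in step (iii). The cut is then obtained by using
$\tfrac12(\eta^{\mu\rho}\eta^{\nu\sigma}+\eta^{\mu\sigma}\eta^{\nu\rho})$ on the
root edges and the de Donder projector on all other graviton edges.

\textit{Proof of claim:} Step (i) applies only to amplitudes without a free leg,
which are pure graviton trees. The Kawai--Lewellen--Tye relations~\cite{KLT} give
the trees of a graviton, a dilaton and a two-form as bilinears in Yang--Mills
trees, with a polarization $\eps_i^\mu\tilde\eps_i^\nu$ on each leg. Setting
$\tilde\eps_i=\eps_i$ gives the graviton tree without self-traces. With physical
gravitons on the other legs, $\tr_r\A$ is therefore proportional to the tree
amplitude of one dilaton and gravitons.

This amplitude vanishes. The two-form can consistently be set to zero at tree
level, and the remaining Einstein-frame action is even in the dilaton. Since this
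holds in every dimension, $\tr_r\A$ vanishes as a polynomial, up to multiples of
the $t$'s and of self-traces on the other legs. Steps (ii) and (iii) remove these
terms. The subtraction in Eq.~(\ref{dilaton}) is thus absent, and Claim~2 gives
the result.

For gluons we can dispense with the free leg altogether.

\textit{Claim 4:} For every cut whose gauge edges all carry spin one, there are
bases of the form~(\ref{fbasis}) in which all state sums are performed exactly
by $\eta^{\mu\nu}$.

\textit{Proof of claim:} Treat each connected component of the graph of gauge
edges separately. If it has a free leg, use Claim~2. Otherwise all its vertices
have degree at least three, so it has at least two independent cycles. Take a
spanning tree together with two more edges, and repeatedly remove vertices of
degree one. The remaining graph $H$ is connected, with two independent cycles and
all degrees at least two.

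At a vertex of degree two in $H$, let $f$ exchange the two legs in $H$. At the
branch points there are three possibilities. A bar denotes a reversed path.
\begin{itemize}
\item \textit{Three paths $x,y,z$ between two vertices.} At both vertices let $f$
act as $x\to y\to z\to x$. The only closed route that follows $f$ is
$x\,\bar y\,z\,\bar x\,y\,\bar z$.
\item \textit{Two cycles $x,y$ that share one vertex.} Define $f$ by the route
$x\,y\,\bar x\,\bar y$. It enters by each of the four legs once, so it is the only
closed route.
\item \textit{Two disjoint cycles joined by a path.} At each branch point, send
the path into one end of the cycle, and send both ends of the cycle into the
path. Every closed route traverses the path in both directions.
\end{itemize}
In each case, every closed route in $H$ that follows $f$ uses some edge twice. It
cannot be an index loop.

At the vertices of $H$, send every leg outside $H$ to a leg in $H$. Number the
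other amplitudes by increasing distance from $H$, give each a root that leads
closer to $H$, and use step (iii). A loop of nonzero weight that visits $H$ stays
in $H$ from then on. Being closed, it lies entirely in $H$, which we have
excluded. A loop that avoids $H$ has zero weight at its lowest-numbered amplitude,
as in the proof of Claim~2. Claim~1 completes the proof.

The last argument uses the fact that a gluon edge has one strand. For gravitons
there is an obstruction.

\textit{Claim 5:} Let $D>3$. Let $\A_L$ have $n\geq4$ legs, all gravitons, which
are sewn to $\A_R$ at generic momenta. There is no choice of functions
$\lambda_i$, one for each leg, such that using the de Donder projector on all $n$
edges is exact for all gauge-invariant amplitudes without self-traces.

\textit{Proof of claim:} For each leg $i$, choose two other legs $j,k$ and set
\begin{equation}
u_i=\frac{p_j}{p_i\cdot p_j}-\frac{p_k}{p_i\cdot p_k}.
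\end{equation}
Then $u_i\cdot p_i=0$ and $u_i^2\neq0$. For a cycle $c=(i_1\dots i_m)$ of
$m\geq2$ distinct legs, use Eq.~(\ref{E}) to define the gauge-invariant amplitudes
\begin{equation}
\A_L=E_{i_1i_2}E_{i_2i_3}\cdots E_{i_mi_1}\prod_{k\notin c}(\eps_k\cdot u_k)^2,
\qquad \A_R=\prod_{i}(\eps_i\cdot u_i)^2 .
\end{equation}
Since $\A_R$ contains no product of two polarization vectors, the only index loop
runs around $c$ inside $\A_L$, with a U-turn on each of its edges. Let
$\Lambda_{ij}=\lambda_i(p_j)$ on $\A_L$. The weight of the loop is
$w(c)=\Lambda_{i_1i_2}\cdots\Lambda_{i_mi_1}$. By Claim~1, the de Donder
contraction exceeds the state sum by
\begin{equation}
\big(w(c)+w(\bar c)\big)\prod_{i\in c}\frac{-u_i^2}{D-2}\;
\prod_{k\notin c}\frac{D-3}{D-2}\,(u_k^2)^2 .
\end{equation}
Exactness would require $w(c)+w(\bar c)=0$ for every $c$. For a two-cycle this
means $w(c)=0$.

Expand $\det\Lambda$ over permutations, and group together those that differ only
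by reversing cycles. Every group except the identity then sums to zero. The
diagonal entries of $\Lambda$ are one, so $\det\Lambda=1$. However, momentum
conservation gives $\sum_j\Lambda_{ij}=0$, so $\det\Lambda=0$. This contradiction
proves the claim.

\subsection{An example in detail}

Consider a three-graviton amplitude with each leg sewn to a massive scalar line.
The middle amplitude has no free leg. The outer amplitudes are proportional to
$(\eps_i\cdot v_i)^2$, with $v_i\cdot p_i=0$ and $v_i^2=m_i^2$. We choose leg 1 as
the root of the middle amplitude and take $f(1)=2$. This amplitude is then
proportional to the square of
\begin{equation}
[A_3]=-\eps_1\cdot\eps_2\;\eps_3\cdot p_2-\eps_2\cdot\eps_3\;\eps_1\cdot p_3
+\eps_3\cdot\eps_1\;\eps_2\cdot p_3 .
\end{equation}
Define $x_1=v_1\cdot p_2$, $x_2=v_2\cdot p_3$ and $x_3=v_3\cdot p_1$.

By Claim~3, sewing the root amounts to setting $\eps_1=v_1$. This turns $[A_3]$
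into $\eps_2\cdot N\cdot\eps_3$, with
\begin{equation}
N^{\mu\nu}=x_1\eta^{\mu\nu}-v_1^\mu p_2^\nu+p_3^\mu v_1^\nu .
\end{equation}
Using $p_i\cdot p_j=0$, we find
\begin{equation}
(Nv_3)^2=x_1^2m_3^2+x_3^2m_1^2,\quad
(v_2N)^2=x_1^2m_2^2+x_2^2m_1^2,\quad
N^{\mu\nu}N_{\mu\nu}=(D-2)x_1^2 .
\end{equation}
De Donder projectors on the other two edges give
\begin{equation}
\begin{split}
&(v_2Nv_3)^2-\frac{m_2^2(Nv_3)^2+m_3^2(v_2N)^2}{D-2}
+\frac{m_2^2m_3^2\,N^{\mu\nu}N_{\mu\nu}}{(D-2)^2}\\
&\qquad=(v_2Nv_3)^2-\frac{m_2^2m_3^2x_1^2+m_3^2m_1^2x_2^2+m_1^2m_2^2x_3^2}{D-2}.
\end{split}
\end{equation}
The result is symmetric in the three legs, although the procedure is not.

Had we used the de Donder projector on the root as well, we would have found an
extra term $2m_1^2m_2^2x_3^2/(D-2)^2$. It belongs to the loop with U-turns on
edges 1 and 2, which has $w(\ell)=w(\bar\ell)=1$. Claim~1 removes precisely this
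term by giving that loop the value $D-2$.

\section{Conclusions\label{sec:conc}}

We have shown that the reference-vector terms in any collection of
$D$-dimensional tensor state sums amount to a change in the values of closed
index loops. The new values depend only on the bases used for the individual
amplitudes. Each amplitude is therefore reduced once, and all legs can be sewn
simultaneously, including every leg of a squared matrix element.

Suitable bases remove the corrections for all gluon cuts. Together with one trace
subtraction per amplitude, they do so for all open cuts of tensor fields. For
Einstein gravity the subtraction vanishes, and one only omits the trace term on
the root edges. For squared matrix elements of spin two or higher, it is enough
to give the value $D-2$ to the loops on two chosen edges.

Our proofs do not cover spinor-tensor fields such as the gravitino, amplitudes
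containing the Levi-Civita tensor, or Ward identities that hold only in a
particular dimension. The gravitino seems the most useful next case, since it
would extend the rule to component calculations in supergravity.

\end{document}
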